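\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}

\def\oM{\overline{M}}
\def\bP{\mathbb P}
\def\bQ{\mathbb Q}
\def\bF{\mathbb F}
\def\bA{\mathbb A}
\def\cO{\mathcal O}
\def\cH{\mathcal H}
\def\cA{\mathcal A}
\def\cP{\mathcal P}
\def\de{\delta}
\def\eps{\varepsilon}
\def\Ga{\Gamma}
\def\mult{\operatorname{mult}}
\def\supp{\operatorname{supp}}
\def\Div{\operatorname{div}}
\def\PGL{\operatorname{PGL}}

\swapnumbers
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Review}[Theorem]{}
\numberwithin{equation}{section}

\begin{document}

\title{Nef Divisors on $\oM_{0,n}$, Minimal Cuts, and Conics}
\author{Claude}
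\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a minimum principle for nef and for semiample divisors on the moduli
space $\oM_{0,n}$ of stable rational curves. It builds nef divisors out of
smaller ones along an arbitrary network, and it attaches a morphism of
$\oM_{0,n}$ to every weighted graph with $n$ terminals. In the opposite
direction, we find the exact degree at which Fulton's conjecture breaks down in
positive characteristic: it holds for lines in the Kapranov model and fails for
conics.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Morphisms out of a projective variety are given by semiample divisors, and the
first approximation to these is the nef cone. On the moduli space $\oM_{0,n}$ a
nef divisor has nonnegative degree on the one-dimensional boundary strata,
called F-curves. A divisor with this property is called F-nef. Fulton's
conjecture predicted that F-nef divisors are nef; by \cite{GKM} this would have
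described the nef cone in every genus.

Keel and McKernan \cite{KM} proved the conjecture for $n\le7$, and Fedorchuk and
Mellit \cite{FM} proved it for $n=8$. Castravet and Tevelev \cite{CT} looked for
a counterexample among the exceptional loci of products of forgetful maps. They
found a rigid curve on $\oM_{0,12}$, a conic in a blown-up plane, and asked
whether it, or some other exceptional curve, violates the conjecture. Their
curve is in fact equivalent to a sum of F-curves \cite{CT2}. Alexeev has
recently disproved the conjecture, by explicit examples in positive
characteristic \cite{A2} and for very large $n$ in characteristic zero
\cite{A1}. So nefness can no longer be read off the F-curves. One needs ways to
produce nef divisors, and one would like to know what the F-inequalities do
control. We prove one theorem on each question.

A divisor class on $\oM_{0,n}$ can be recorded by a function $h$ on subsets of
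the markings. Ordinarily one gets rid of a marking $z$ by attaching it to a
fixed other marking, that is, by restricting to a boundary divisor. Instead we
let $z$ choose the cheaper side of each subset separately:
$$(h/z)(I)=\min\{h(I),\,h(I\cup\{z\})\}.$$
This operation is not linear, so it is not a pull-back or a push-forward.
Nevertheless, for subadditive $h$ it preserves nefness and semiampleness, in any
characteristic (Theorem~\ref{Min}). The reason is that a section on the
universal curve is a family of binary forms, and taking the minimum amounts to
passing to its semistable model. An analogy is Kiselman's minimum principle for
plurisubharmonic functions \cite{Ki}.

Iterating, we can wire nef divisors together along any network
(Corollary~\ref{Networks}). The result is nontrivial even if one starts with the
zero divisor: the minimal cuts of any weighted graph with $n$ terminals are the
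coefficients of a semiample divisor (Corollary~\ref{MinCut}). That minimal cuts
satisfy the F-inequalities is known in physics as monogamy of mutual information
\cite{HHM,Bao}. In the language of \cite{Bao}, the holographic entropy cone maps
into the semiample cone of $\oM_{0,n}$.

The second theorem concerns the Kapranov model $\oM_{0,n}\to\bP^{n-3}$. F-nef
divisors are nonnegative on the lines of this model \cite[Remark~3.12]{A1}. The
counterexamples of \cite{A2} are given by sections whose degree grows with the
characteristic. We show that in every positive characteristic there are
counterexamples that are conics (Corollary~\ref{Conics}). Like the curve of
\cite{CT}, they lie in a plane contracted by a product of forgetful maps. More
generally, give the $\bF_q$-points of this plane any weights whose sum along
every line is bounded. Then an F-nef divisor of bounded degree has at least
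these multiplicities (Theorem~\ref{Planes}), regardless of the other curves that
pass through the points. The divisor comes from a linear code.

These results stop short of what seem to us the main remaining questions. We do
not know whether every F-nef divisor is effective (Pixton \cite{P} showed that
it need not be an effective sum of boundary divisors), or whether every
fibration of $\oM_{0,n}$ comes from forgetful maps \cite{BM}. Our method also
gives no new counterexample in characteristic zero.

The paper is organized as follows. Section~\ref{CutSection} introduces cut
functions. The minimum principle and its consequences are stated in
Section~\ref{NetSection} and proved in Section~\ref{FormSection}. The results on
conics are stated in Section~\ref{ConicSection} and proved in
Section~\ref{CodeSection}. The Appendix relates the minimum principle to the
theory of multiflows.

\section{Cut Functions}\label{CutSection}

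We work over an algebraically closed field $k$, and divisors have rational
coefficients. Let $N$ be a finite set with $|N|\ge3$. We write $AB$ for the
union of disjoint sets, and $Az$ for $A\cup\{z\}$. A \emph{split} is a partition
$\{I,N\setminus I\}$ into two nonempty parts. If both parts have at least two
elements, $\de_I=\de_{N\setminus I}$ is the corresponding boundary divisor of
$\oM_{0,N}$. We also set $\de_{\{i\}}=\de_{N\setminus\{i\}}=-\psi_i$.

\begin{Definition}
A \emph{cut function} on $N$ is a function $h:2^N\to\bQ$ such that
$h(\emptyset)=0$ and $h(I)=h(N\setminus I)$. Its class is
$$D_h=\sum_{\text{splits}}h(I)\,\de_I .$$
We call $h$ \emph{subadditive} if $h(AB)\le h(A)+h(B)$ for all disjoint $A$, $B$.
\end{Definition}

\begin{Review}\label{Standard}
We use the following standard facts, see \cite{Ke,GKM} and \cite[\S2]{A2}.

(a) Every divisor class has the form $D_h$. Given weights $w_{ij}$ on the pairs
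of elements of $N$, let $w(I,J)=\sum_{i\in I,\,j\in J}w_{ij}$. The cut function
$I\mapsto w(I,N\setminus I)$ has class zero. Adding a large multiple of
$|I|\,|N\setminus I|$, we see that every class has a subadditive representative.

(b) Let $p:\oM_{0,Nz}\to\oM_{0,N}$ be the universal curve, with sections
$\sigma_i=\de_{\{i,z\}}$. Then
$$p^*\de_I=\de_I+\de_{Iz},\qquad \psi_z=\omega_p+\sum_{i\in N}\sigma_i .$$
In particular, $p^*D_h$ is the class of the cut function $I\mapsto h(I\cap N)$.

(c) A partition $\cP$ of $N$ into at least three parts gives a map
$\oM_{0,\cP}\to\oM_{0,N}$ by attaching fixed tails. The pull-back of $D_h$ is
obtained by restricting $h$ to unions of parts. A partition into four parts
gives an F-curve, and
\begin{equation}\label{Fdegree}
D_h\cdot F_{A,B,C,D}=h(AB)+h(AC)+h(BC)-h(A)-h(B)-h(C)-h(D).
\end{equation}
The right-hand side vanishes if one of the four sets is empty.
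\end{Review}

\begin{Definition}
Let $h$ be a subadditive cut function on $N\sqcup Z$. For $I\subset N$, put
$$(h/Z)(I)=\min_{X\subset Z}h(I\cup X).$$
Since $h\ge0$, this is a cut function on $N$.
\end{Definition}

\begin{Lemma}\label{Mass}
Let $h$ be a subadditive cut function on $Nz$ such that $D_h$ is F-nef. Put
$$d=h(\{z\}),\qquad \mu(I)=h(I)+d-h(Iz)\quad\text{for }I\subset N.$$
Then
$$\mu(I)\ge0,\qquad \mu(I)+\mu(N\setminus I)=2d,\qquad \mu(AB)\ge\mu(A)+\mu(B).$$
In particular, $\mu$ is monotone. Moreover, $h/z$ is subadditive.
\end{Lemma}

\begin{proof}
The first property is subadditivity of $h$, and the second is its symmetry. The
difference $\mu(AB)-\mu(A)-\mu(B)$ is the expression \eqref{Fdegree} with
$C=\{z\}$. For the last claim, note that $h(AB)\le h(A)+h(B)$, that
$h(ABz)\le h(Az)+h(B)$, and that
$$h(Az)+h(Bz)=h(A)+h(B)+2d-\mu(A)-\mu(B)\ge h(AB).\qedhere$$
\end{proof}

\section{Nef Divisors from Networks}\label{NetSection}

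\begin{Theorem}[Minimum principle]\label{Min}
Let $h$ be a subadditive cut function on $N\sqcup Z$. If $D_h$ is semiample,
nef, or F-nef on $\oM_{0,N\sqcup Z}$, then $D_{h/Z}$ has the same property on
$\oM_{0,N}$.
\end{Theorem}

See Section~\ref{FormSection} for the proof. We first give some consequences.

\begin{Corollary}\label{Networks}
Let $N_1,\ldots,N_s$ be subsets of $N\sqcup Z$, and let $h_j$ be a subadditive
cut function on $N_j$. Assume that $D_{h_j}$ is nef whenever $|N_j|\ge4$. Then
$$h(I)=\min_{X\subset Z}\ \sum_{j=1}^s h_j\bigl((I\cup X)\cap N_j\bigr)$$
defines a nef divisor on $\oM_{0,N}$. The same holds with ``semiample'' in place
of ``nef''.
\end{Corollary}

\begin{proof}
By \ref{Standard}(a) and (b), the class of the sum is the sum of the pull-backs
of the $D_{h_j}$ with $|N_j|\ge4$. Apply Theorem~\ref{Min}.
\end{proof}

If all $N_j$ have at most eight elements then, by \cite{FM}, it suffices to
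assume that the pieces are F-nef. So Fulton's conjecture holds for every divisor
assembled from such pieces, whatever the size and shape of the network. One can
also use pieces that are not effective sums of boundary divisors, such as
Pixton's nef divisor \cite{P}. The simplest case is $|N_j|=2$:

\begin{Corollary}\label{MinCut}
Let $G$ be a finite graph with nonnegative rational edge weights, and let $N$ be
a set of at least three of its vertices. Let $h(I)$ be the least weight of a set
of edges separating $I$ from $N\setminus I$. Then $D_h$ is semiample.
\end{Corollary}

\begin{Example}
Let $G$ be a star with leaves $N$, where $|N|=n$. Give the edge at $i$ the
weight $n-3$ and the other edges the weight $1$. For $I\not\ni i$ we get
$h(I)=|I|$, except that $h(N\setminus\{i\})=n-3$. So $D_h=2\psi_i$ by
\ref{Standard}(a). Gluing graphs along their terminals adds the classes. Since
pull-backs of $\psi$-classes under forgetful maps span the Picard group,
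minimal cuts give a cone of full dimension.

A hypergraph on $N$ gives a graph with one such star for each quadruple
contained in a hyperedge. Its divisor is the pull-back of an ample divisor under
the hypergraph morphism of \cite{CT}. Corollary~\ref{MinCut} allows us, in
addition, to join the centers of the stars to each other in any way.
\end{Example}

The weights of the markings can be lowered for an arbitrary nef divisor, as they
are for log canonical divisors in Hassett's theory \cite{H}.

\begin{Corollary}
Let $h$ be a subadditive cut function on $N$ with nef (resp.\ semiample) class,
and let $t_i\ge0$ be rational numbers. Then the class of
$$h_t(I)=\min_{R\subset N}\Bigl(h(R)+\sum_{i\in I\triangle R}t_i\Bigr)$$
is nef (resp.\ semiample).
\end{Corollary}

\begin{proof}
In Corollary~\ref{Networks}, let $Z$ be a copy of $N$ carrying $h$, and join each
$i\in N$ to its copy by an edge of weight $t_i$.
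\end{proof}

\section{Binary Forms: Proof of Theorem~\ref{Min}}\label{FormSection}

By the last claim of Lemma~\ref{Mass} we can remove the points of $Z$ one at a
time. So let $Z=\{z\}$, let $g=h/z$, and let $d$ and $\mu$ be as in that lemma.
Then
\begin{equation}\label{gap}
h(Iz)-g(I)=(d-\mu(I))_+,\qquad\text{where } x_+=\max(x,0).
\end{equation}

\begin{Review}\textsc{Reductions.}\label{Reductions}
It suffices to treat the semiample case. Indeed, let $a$ be a subadditive cut
function with ample class. If $D_h$ is nef, then $D_{h+\eps a}$ is ample for
rational $\eps>0$, and $(h+\eps a)/z$ tends to $g$ as $\eps\to0$. This gives the
nef case. For the F-nef case, \ref{Standard}(c) reduces us to $|N|=4$, and F-nef
divisors on the del Pezzo surface $\oM_{0,5}$ are nef.

Suppose that $\mu(\{i\})\ge d$ for some $i\in N$. Then $g(I)=h(Iz)$ whenever
$i\in I$. So $D_g$ is the restriction of $D_h$ to $\sigma_i$, and we are done.
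From now on we assume that $\mu(\{i\})<d$ for all $i$. After rescaling, we also
assume that $h$ takes integer values and that $D_h$ is globally generated.
\end{Review}

By \ref{Standard}(b) and \eqref{gap},
$$D_h-p^*D_g=-d\psi_z+\sum_{\emptyset\ne I\subsetneq N}(d-\mu(I))_+\,\de_{Iz}.$$
The terms with $|I|=|N|-1$ vanish, because $\mu(I)>d$ for them. Substituting the
formula for $\psi_z$, we get
\begin{equation}\label{Key}
D_h+\sum_{i\in N}\mu(\{i\})\,\sigma_i\ \sim\ p^*D_g-d\,\omega_p+
\sum_{2\le|I|\le|N|-2}(d-\mu(I))_+\,\de_{Iz}.
\end{equation}
Fix an isomorphism of the corresponding line bundles. The last sum lies over the
boundary. So over $M_{0,N}$ a section $s$ of $D_h$ gives a section $\tilde s$ of
$p^*\cO(D_g)\otimes\omega_p^{-d}$, that is, a family of binary forms of degree
$2d$ with coefficients in $\cO(D_g)$.

\begin{Review}\textsc{The central component.}\label{Central}
Let $x\in\oM_{0,N}$ and let $C_x$ be the corresponding stable curve. Each node
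splits $N$ in two. Orient the corresponding edge of the dual tree towards a side
with $\mu\ge d$, and let $R$ be a component that is a sink. The special points
of $R$ partition $N$ into at least three \emph{branches}, and $\mu(B)\le d$ for
each branch $B$. We call $I\subset N$ \emph{far} if it is the side of a node of
$C_x$ that faces away from $R$. A far set lies in a branch, so it also satisfies
$\mu(I)\le d$.

Let $U\subset\oM_{0,N}$ be the complement of the boundary divisors that do not
contain $x$. Choose three markings in different branches. The cross-ratio of $z$
with them gives a proper birational morphism
$$\rho:\ p^{-1}(U)\to U\times\bP^1 .$$
It is an isomorphism over $M_{0,N}$, and it maps $R$ isomorphically onto
$\{x\}\times\bP^1$.
\end{Review}

\begin{Lemma}\label{Model}
The family $\tilde s$ extends to a section $\bar s$ of
$\cO(D_g)\boxtimes\omega_{\bP^1}^{-d}$ on $U\times\bP^1$. Suppose that $s$ does
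not vanish at any node or marked point of $C_x$. Then the binary form $\bar s_x$
is nonzero, and its divisor on $R\simeq\bP^1$ is
$$\Div(s|_R)+\sum_B\mu(B)\,r_B,$$
where $r_B\in R$ is the special point of the branch $B$.
\end{Lemma}

\begin{proof}
The exceptional divisors of $\rho$ are the $\de_{Iz}$ with $I$ far. Over a
general point of $\de_I$, the map $\rho$ blows down one of the two components of
the fiber. Therefore
$$\omega_p=\rho^*\omega_{\bP^1}+\sum_{I\text{ far}}\de_{Iz}.$$
Over $U$ the last sum in \eqref{Key} is
$\sum_{I\text{ far}}(d-\mu(I))\,\de_{Iz}$, since the complement of a far set has
$\mu\ge d$. So \eqref{Key} becomes an isomorphism
$$\cO\Bigl(D_h+\sum_{i}\mu(\{i\})\,\sigma_i+\sum_{I\text{ far}}\mu(I)\,\de_{Iz}\Bigr)
\simeq\rho^*\bigl(\cO(D_g)\boxtimes\omega_{\bP^1}^{-d}\bigr),$$
which over $M_{0,N}$ is the one used to define $\tilde s$. The two sums are
effective and $\rho_*\cO=\cO$, so $s$ gives the required section $\bar s$.

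Among the divisors in the two sums, only those indexed by branches meet $R$, and
the one indexed by $B$ meets $R$ transversally at $r_B$. The section $s|_R$ is
nonzero by assumption. Restricting to $R$ gives the formula.
\end{proof}

Now we can finish the proof. Let $s$ and $s'$ be sections of $D_h$, and let
$\Phi$ be a $\PGL_2$-invariant homogeneous polynomial of degree $r>0$ on
$H^0(\bP^1,\omega_{\bP^1}^{-2d})$. Then $\Phi(\tilde s\tilde s')$ is a section
of $2rD_g$ over $M_{0,N}$ that does not depend on a choice of coordinate on the
fibers. By Lemma~\ref{Model} it is regular near every point of $\oM_{0,N}$. So
it is a global section.

Given $x$, choose $s$ that does not vanish at the nodes and marked points of
$C_x$. Then choose $s'$ that vanishes neither at these points nor at the zeros of
$s|_R$. The form $\bar s_x\bar s'_x$ has degree $4d$. Its multiplicity at $r_B$
is $2\mu(B)\le2d$. Any other root is a root of only one factor, so it also has
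multiplicity at most $2d$. Thus the form is semistable \cite[Ch.~4]{MFK}, and
some $\Phi$ does not vanish on it. Hence $x$ is not in the stable base locus of
$D_g$. Since $x$ was arbitrary, $D_g$ is semiample.\qed

\section{Lines and Conics on $\oM_{0,n}$}\label{ConicSection}

Single out a marking $\infty$. The class $\psi_\infty$ defines Kapranov's
birational morphism to projective space \cite{Ka}, which records the positions
of the other markings on $\bA^1$ up to translation and scaling. By a line or a
conic on $\oM_{0,n}$ we mean the proper transform of a line or a conic that
meets $M_{0,n}$. The following is \cite[Remark~3.12]{A1}; we include a proof.

\begin{Proposition}\label{Lines}
F-nef divisors have nonnegative degree on lines.
\end{Proposition}

\begin{proof}
On a line $C$, the markings in $N'=N\setminus\{\infty\}$ are sections of
$\cO_{\bP^1}(1)$, and any two of them meet exactly once. Call the set of all
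sections through a point of intersection a block. Then $\de_I\cdot C$ is $1$ for
blocks and $0$ for other boundary divisors, and $\psi_i\cdot C+1$ is the number
of blocks containing $i\in N'$. With $m(J)=\sum_{i\in J}h(\{i\})-h(J)$, this
gives
$$D_h\cdot C=m(N')-\sum_{\text{blocks}}m(I).$$
We show that $m(J)\ge\sum m(I\cap J)$ by adding points to $J$ one at a time.
When we add $z$, the blocks through $z$ partition $J$. The increment
$X\mapsto m(Xz)-m(X)$ is superadditive by \eqref{Fdegree}, so the left-hand side
grows at least as much as the right-hand side.
\end{proof}

\begin{Review}\textsc{Setup.}
Let $k$ have characteristic $p>0$, and let $q\ge3$ be a power of $p$. Let
$V\simeq\bF_q^3$ be the space of linear forms on $\bP^2$ with coefficients in
$\bF_q$. If $x\in\bP^2(k)$ lies on no $\bF_q$-line, then the values $\ell(x)$,
$\ell\in V$, are distinct. Together with $\infty$ they give a point of
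$M_{0,V\cup\{\infty\}}$. In the Kapranov model this is a linear embedding of the
plane. The plane is contracted by the hypergraph morphism whose hyperedges are
the affine lines of $V$ with $\infty$ added.

Let $\Ga\subset\bP^2$ be an irreducible curve that is not an $\bF_q$-line. Its
normalization maps to $\oM_{0,V\cup\{\infty\}}$, and we write $D\cdot\Ga$ for the
degree of the pull-back of a divisor $D$.
\end{Review}

\begin{Theorem}\label{Planes}
There is an absolute constant $c>0$ with the following property. Let $b\ge1$ and
$m_P\ge0$, for $P\in\bP^2(\bF_q)$, be integers such that
\begin{equation}\label{LineCond}
\sum_{P\in L}m_P\le b\qquad\text{for every $\bF_q$-line $L$}.
\tag{\dag}
\end{equation}
Then there is an F-nef divisor $D$ on $\oM_{0,V\cup\{\infty\}}$ such that, for
every $\Ga$ as above,
$$D\cdot\Ga\ \le\ b\deg\Ga-c\sum_P m_P\mult_P\Ga .$$
\end{Theorem}

See Section~\ref{CodeSection} for the proof.

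\begin{Corollary}\label{Conics}
In every positive characteristic, and for all large $q$, there is a conic on
$\oM_{0,q^3+1}$ that is not numerically equivalent to an effective sum of
F-curves.
\end{Corollary}

\begin{proof}
Let $\Ga$ be a smooth conic defined over $\bF_q$. Put $m_P=1$ at its $q+1$
rational points and $m_P=0$ elsewhere. Then \eqref{LineCond} holds with $b=2$,
and $D\cdot\Ga\le4-c(q+1)$.
\end{proof}

\begin{Remark}
By Proposition~\ref{Lines}, the degree in Corollary~\ref{Conics} is the least
possible. We made no attempt to optimize $c$, and the number of markings is much
larger than in \cite{A2}.
\end{Remark}

\section{A Code on the Hypergraph of Planes: Proof of Theorem~\ref{Planes}}
\label{CodeSection}

In this section $n=|V|=q^3$. We first construct a function that satisfies the
F-inequalities on subsets of $V$ that are not too large. Then we correct it on
the remaining subsets.

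\begin{Review}\textsc{Construction.}
Evaluation at $P\in\bP^2(\bF_q)$ partitions $V$ into $q$ parallel affine planes.
Let $\cH$ be the list of all these planes, those coming from $P$ being repeated
$m_P$ times. By \eqref{LineCond}, an affine line of $V$ lies in at most $b$
members of $\cH$. In particular, no plane is repeated more than $b$ times.

Let $M=400b$. Choose vectors $v_H\in k^M$, for $H\in\cH$, such that any $M$ or
fewer of them are linearly independent. A \emph{word} is a collection
$u=(u_H)_{H\in\cH}$, where $u_H$ is a polynomial of degree at most $q/10$ on the
affine plane $H$, with coefficients in $k$. Thus each plane carries a
Reed--Muller code. We call $H$ \emph{active} if $u_H\ne0$, and we write $|u|$ for
the number of active members of $\cH$. For $x\in V$, put
$$u(x)=\sum_{H\ni x}u_H(x)\,v_H\in k^M,\qquad \supp u=\{x\in V:\ u(x)\ne0\}.$$
We use two elementary facts. A nonzero polynomial of degree $e$ on an affine
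space over $\bF_q$ vanishes at no more than the fraction $e/q$ of the points. And
if $x$ lies on at most $M$ active planes, then $u(x)=0$ implies $u_H(x)=0$ for
all $H\ni x$.
\end{Review}

\begin{Lemma}\label{Gap}
If $9bq\le|u|\le18bq$, then $|\supp u|>2n/3$.
\end{Lemma}

\begin{proof}
Let $\lambda=|u|/q$. For a uniformly random $x\in V$, let $Y$ be the number of
active planes through $x$, and let $X\le Y$ be the number of those with
$u_H(x)\ne0$. Then $\mathbb EY=\lambda$ and $\mathbb EX\ge0.9\lambda$. Two
different planes have at most $q$ common points, so
$\mathbb EY^2\le\lambda^2+b\lambda$. By the inequalities of Cauchy--Schwarz and
Markov,
$$\Pr(X>0)\ge\frac{0.81\lambda}{\lambda+b}\ge0.729,\qquad
\Pr(Y>M)\le\frac{\lambda}{M}\le0.045.$$
If $X>0$ and $Y\le M$, then $u(x)\ne0$.
\end{proof}

For $J\subset V$ with $|J|\le2n/3$, let
$$W_J=\{u:\ |u|\le9bq,\ \ \supp u\subset J\}.$$
By Lemma~\ref{Gap}, $W_J$ is closed under addition, so it is a vector space. Let
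$m(J)=\dim W_J$.

\begin{Proposition}\label{Code}
For sets of size at most $2n/3$, we have the following.
\begin{enumerate}
\item[(a)] $m$ is supermodular, and $0\le m(J\cup\{x\})-m(J)\le M$.
\item[(b)] $m(J)=0$ if $|J|\le1$, and $m(H)\ge m_Pq^2/200$ for each plane $H$
coming from $P$.
\item[(c)] For disjoint $A$, $B$, $C$,
$$m(ABC)+m(A)+m(B)+m(C)\ \ge\ m(AB)+m(AC)+m(BC).$$
\end{enumerate}
\end{Proposition}

\begin{proof}
Part (a) holds because $W_J\cap W_{J'}=W_{J\cap J'}$ and
$W_J+W_{J'}\subset W_{J\cup J'}$, and because, for $x\notin J$, the space $W_J$
is the kernel of $u\mapsto u(x)$ on $W_{J\cup\{x\}}$.

Let $\cA$ be a list of at most $18bq$ members of $\cH$. Call a point \emph{good}
if it lies on at most $M$ members of $\cA$. An affine line lies in at most $b$ of
them and meets each of the others in at most one point. So a point of the line
lies on at most $19b$ members on average. It follows that
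\begin{equation}\label{Good}
\text{more than $95\%$ of the points of any affine line or plane are good.}
\end{equation}

For (b), let $u\in W_J$ be nonzero and let $\cA$ be its active planes. On an
active plane $H$, at least $85\%$ of the points are good and satisfy
$u_H(x)\ne0$. They lie in $J$, so $|J|>1$. Next, $W_H$ contains all words whose
active planes are copies of $H$, and each copy contributes
$\binom{\lfloor q/10\rfloor+2}{2}\ge q^2/200$ dimensions.

For (c), it suffices to show that the kernel of the sum map
$$W_{BC}\oplus W_{AC}\oplus W_{AB}\to W_{ABC}$$
consists of the triples $(\beta-\gamma,\ \gamma-\alpha,\ \alpha-\beta)$ with
$\alpha\in W_A$, $\beta\in W_B$, $\gamma\in W_C$. Let $(u^1,u^2,u^3)$ be in the
kernel. Let $\cA$ consist of the planes active in $u^1$ or $u^2$; it includes
those active in $u^3$. Every point of $V$ lies outside one of the sets $BC$,
$AC$, $AB$. So for each $H\in\cA$, the product $u^1_Hu^2_Hu^3_H$ vanishes at all
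good points of $H$. Its degree is at most $0.3q$, so it is zero by \eqref{Good}.
The three factors add up to zero and are not all zero. Hence exactly one of them
vanishes. Put
$$\alpha_H=u^3_H\ \text{ if }u^1_H=0,\qquad
\beta_H=u^1_H\ \text{ if }u^2_H=0,\qquad
\gamma_H=u^2_H\ \text{ if }u^3_H=0,$$
and let all other components of $\alpha$, $\beta$, $\gamma$ be zero. Then
$$u^1=\beta-\gamma,\qquad u^2=\gamma-\alpha,\qquad u^3=\alpha-\beta,$$
and each of $\alpha$, $\beta$, $\gamma$ has at most $9bq$ active planes. A good
point with $\alpha_H(x)\ne0$ lies in $\supp u^2\cap\supp u^3\subset A$, and
similarly for $\beta$ and $\gamma$.

It remains to control the points that are not good. Suppose that
$\alpha_H(x)\ne0$ and $\beta_{H'}(x)\ne0$ for some $x\in H\cap H'$. Then
$H\cap H'$ contains a line through $x$, on which $\alpha_H\beta_{H'}$ is a
nonzero polynomial of degree at most $0.2q$. By \eqref{Good} it is nonzero at a
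good point. This point lies in $A\cap B$, which is absurd. The same argument
applies to the other two pairs, so the supports of $\alpha$, $\beta$, $\gamma$
are pairwise disjoint. Therefore
$\supp\alpha\subset\supp u^2\cap\supp u^3\subset A$, and likewise
$\supp\beta\subset B$ and $\supp\gamma\subset C$.
\end{proof}

Fix once and for all a smooth function $\chi:[0,1]\to[0,1]$ that equals $1$ on
$[0,0.55]$ and $0$ on $[0.6,1]$. (A twice differentiable spline with rational
coefficients and knots is enough, and keeps all numbers rational.) Put
$$\hat m(J)=\chi(|J|/n)\,m(J),\qquad h(J)=-\hat m(J)-\hat m(V\setminus J),$$
where $\hat m(J)=0$ for $|J|\ge0.6n$. Then $h$ is a nonpositive cut function on
$V$ that vanishes on singletons. So $-D_h$ is an effective sum of boundary
divisors of $\oM_{0,V}$.

\begin{Lemma}\label{Defect}
There is an absolute constant $K$ such that, for every F-curve,
$$D_h\cdot F_{A,B,C,D}\ \ge\ -KM\,\frac{|A|\,|B|\,|C|\,|D|}{n^3}.$$
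\end{Lemma}

\begin{proof}
We can assume that $|A|\le|B|\le|C|\le|D|$. Put
$$\Delta(X)=\hat m(ABX)-\hat m(AX)-\hat m(BX)+\hat m(X).$$
By \eqref{Fdegree},
$$D_h\cdot F_{A,B,C,D}=\Delta(C)+\Delta(D)-\Delta(\emptyset)-\Delta(CD).$$
Since $m\le Mn$, adding one point to a set changes $\hat m$ by $O(M)$. So each of
the four terms is $O(M|A|)$. This proves the lemma if $|B|\ge n/100$.

Now let $|B|<n/100$. Then $|CD|>0.98n$, so $\Delta(CD)=0$. Also $|ABC|<0.52n$, so
$\hat m=m$ on subsets of $ABC$, and $\Delta(C)\ge\Delta(\emptyset)$ by
Proposition~\ref{Code}(c). If $|D|\ge0.6n$, then $\Delta(D)=0$ and we are done.

Otherwise $|C|>0.38n$ and $|ABD|<0.62n$. Write $m_X=m(XD)$ and
$\chi_X=\chi(|XD|/n)$. Then
\begin{align*}
\Delta(D)={}&\chi_{AB}\,(m_{AB}-m_A-m_B+m_\emptyset)
+(\chi_{AB}-\chi_A-\chi_B+\chi_\emptyset)\,m_\emptyset\\
&+(\chi_{AB}-\chi_A)(m_A-m_\emptyset)+(\chi_{AB}-\chi_B)(m_B-m_\emptyset).
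\end{align*}
By Proposition~\ref{Code}(a), the first term is nonnegative and each of the other
three is $O(M|A||B|/n)$. Since $|D|\ge|C|>0.38n$, this is the required bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Planes}]
Take $K$ to be a positive integer. For a quadruple $Q\subset V$, let
$\pi_Q:\oM_{0,V}\to\oM_{0,Q}\simeq\bP^1$ be the forgetful map, and let
$\Lambda=\sum_Q\pi_Q^*\cO(1)$. Then
$\Lambda\cdot F_{A,B,C,D}=|A||B||C||D|$. By Lemma~\ref{Defect}, the divisor
$$D'=\frac{KM}{n^3}\,\Lambda+D_h$$
is F-nef, and so is its pull-back to $\oM_{0,V\cup\{\infty\}}$.

On $\bP^2$ each cross-ratio is a ratio of two quadratic forms. Hence
$\Lambda\cdot\Ga\le2\binom n4\deg\Ga\le n^4\deg\Ga/12$.

Next consider a branch of $\Ga$ of multiplicity $e$ at $P\in\bP^2(\bF_q)$, with
local parameter $t$. Along it, the values of the forms in any one of the $q$
planes $H$ coming from $P$ agree modulo $t^e$, but do not all agree modulo
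$t^{e+1}$. Forms in different planes have different values at $t=0$. So the
branch meets each of the $q$ divisors $\de_H$ with multiplicity $e$, and
$\de_H\cdot\Ga\ge\mult_P\Ga$. All boundary divisors have nonnegative degree on
$\Ga$, and $h(H)\le-m(H)$. By Proposition~\ref{Code}(b),
$$D'\cdot\Ga\ \le\ \frac{100K}{3}\,n\,b\deg\Ga-\frac{n}{200}\sum_Pm_P\mult_P\Ga .$$
Dividing by $100Kn/3$ gives the theorem.
\end{proof}

\section{Appendix: Multiflows (after Lov\'asz and Cherkassky)}

Corollary~\ref{MinCut} can be sharpened: the linear system may be spanned by sums
of boundary divisors. Such linear systems were studied in \cite{GM,F}. The
sharper statement is a reformulation of the fractional multiflow theorem of
Lov\'asz and Cherkassky \cite{L,Ch}, in its version for a non-crossing family of
cuts \cite{KL}. Multiflows were used to prove monogamy in \cite{Cui}. We
rearrange the classical splitting-off argument so that it runs parallel to
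Section~\ref{FormSection} and applies to all cut functions.

\begin{Definition}
A \emph{flow} for a cut function $h$ on $N$ is a system of rational weights
$w_{ij}$ such that $w(I,N\setminus I)\le h(I)$ for all $I$, with equality for
singletons. The flow \emph{saturates} $I$ if equality holds for $I$. We say that
$h$ \emph{has enough flows} if, for every stable $N$-pointed curve, some flow
saturates all the splits defined by its nodes.
\end{Definition}

By \ref{Standard}(a), a flow represents $D_h$ by the effective sum
$\sum\bigl(h(I)-w(I,N\setminus I)\bigr)\de_I$. If $h$ has enough flows, these
divisors have no common point. The cut function of a graph, with all vertices
regarded as terminals, has enough flows, because its edge weights saturate every
set. So the sharper form of Corollary~\ref{MinCut} is a consequence of the
following.

\begin{Proposition}
If a subadditive cut function $h$ on $N\sqcup Z$ has enough flows, then so does
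$h/Z$.
\end{Proposition}

\begin{proof}
The class $D_h$ is semiample, hence F-nef, so we can assume that $Z=\{z\}$ and
use Lemma~\ref{Mass}. Every flow is nonnegative, since
$h(\{i\})+h(\{j\})-2w_{ij}\le h(\{i,j\})$. If $\mu(\{i\})\ge d$ for some $i$,
then we argue as in \ref{Reductions}: take flows that saturate $\{i,z\}$ and
merge $z$ with $i$.

Otherwise, given a stable $N$-pointed curve, choose $R$ as in \ref{Central}. The
flows for $h$ that saturate all far sets form a convex set. For a branch $B$,
place $z$ on a new component inserted at $r_B$. A flow for this curve saturates
all far sets, as well as $B$ and $Bz$. So it satisfies $2w(\{z\},B)=\mu(B)\le d$.

Start with any flow in our convex set. If $w(\{z\},B)>d/2$ for some branch $B$,
move towards the flow just constructed until $w(\{z\},B)=d/2$. Since
$w(\{z\},N)=d$, we obtain in any case a flow with $w(\{z\},B)\le d/2$ for all
branches.

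Arrange arcs of lengths $w_{iz}$ on a circle of length $d$, branch by branch, and
match antipodal points. This gives weights $t_{ij}\ge0$ on $N$ with
$\sum_jt_{ij}=w_{iz}$, which vanish on pairs inside a branch. Let $w'=w+t$ on the
pairs of $N$. Then
$$w'(I,N\setminus I)\le w(I,N\setminus I)+
\min\bigl\{w(\{z\},I),\ w(\{z\},N\setminus I)\bigr\}\le\min\{h(I),h(Iz)\}.$$
If $I$ is a singleton or a far set, then it lies in a branch, and the left-hand
side equals $h(I)$. So $w'$ is the required flow for $h/z$.
\end{proof}

\end{document}
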